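\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ol}{\overline}
\newcommand{\edge}[1]{\xrightarrow{\ #1\ }}

\begin{document}

\title[Period doubling and diameters]{Period doubling and diameters of the Aleshin and Bellaterra graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malyshev and Pak showed that the Aleshin and Bellaterra graphs on $2^n$ vertices have diameter $O(n^2)$. We give a short proof of their theorem. It rests on one explicit sequence of binary words, each of which has an odd number of ones.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

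\noindent
Repeated \emph{$2$-lifts} turn a small graph into a large one, and Bilu and Linial~\cite{BL} showed that they can be used to build expanders. As a candidate for a fully explicit version of this construction, Malyshev and Pak~\cite{MP} studied two towers of lifts in which a fixed rule governs every step.

These are the \emph{Aleshin graphs} $A_n$ and the \emph{Bellaterra graphs} $B_n$. Both have vertex set $\{0,1\}^n$ and directed edges labeled $a$, $b$, $c$. For $n=0$ there is one loop with each label. To pass from $n$ to $n+1$, replace each vertex $v$ by the two words $0v$ and $1v$, and each edge by two edges:
\begin{equation}\label{eq:lifts}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\text{edge} & \text{lifts in } A_{n+1} & \text{lifts in } B_{n+1}\\ \hline
v \edge{a} w & 0v \edge{c} 0w,\quad 1v \edge{c} 1w & 0v \edge{c} 1w,\quad 1v \edge{c} 0w\\
v \edge{b} w & 0v \edge{a} 1w,\quad 1v \edge{b} 0w & 0v \edge{a} 0w,\quad 1v \edge{b} 1w\\
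v \edge{c} w & 0v \edge{b} 1w,\quad 1v \edge{a} 0w & 0v \edge{b} 0w,\quad 1v \edge{a} 1w
\end{array}
\end{equation}
As in~\cite{MP}, distances are measured along undirected paths. Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{thm}[Malyshev--Pak]\label{thm:main}
We have $\diam(A_n)=O(n^2)$ and $\diam(B_n)=O(n^2)$. Explicitly, both diameters are at most $2n(n+1)$ for every $n$.
\end{thm}

We know of two earlier proofs. The original one~\cite[\S6]{MP} shows that a state of the dual automaton acts transitively on certain sets of reduced words. To do so, it encodes this action by an auxiliary automaton with six states, proves a criterion for transitivity in terms of power series over $\mathbb F_2$, and solves a system of six equations for these series. Transitivity is then converted into information about the stabilizer of $111\ldots$, and from there into short paths.

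The second proof is in recent preprints of Kharlampovich and Vdovina. They show that the graphs $B_n$ are Ramanujan~\cite{KV1}, and deduce the stronger bound $2n+2$ for both diameters~\cite{KV2}. Their argument identifies $B_n$ with a graph of ideal classes in a quaternion algebra over $\mathbb Q(\sqrt{17})$. It relies on the Jacquet--Langlands correspondence and on the Ramanujan bound for Hilbert modular forms.

The proof below uses no dual automaton, reduced words, power series or eigenvalues, and it depends on no earlier result. The new ingredient is the identity
\[
\wt(a(s))+\wt(b(s))+\wt(c(s))=\wt(s)+|s|,
\]
where $a(s),b(s),c(s)$ are the neighbors of $s$ in $B_n$ and $\wt$ counts ones. It shows in a few lines that if we apply $a,b,a,b,\ldots$ to the infinite word $111\ldots$, then the period doubles at every step (Lemma~\ref{lemma:odd}). This replaces the transitivity argument altogether. The remaining steps, a pigeonhole argument, an induction on~$n$ and the passage from $B_n$ to $A_n$, are adapted from~\cite{MP}; see \S\ref{remark:credit}.

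\section{Mealy automata}\label{section:mealy}

A \emph{Mealy automaton} reads a word from left to right. At each letter it writes one letter and moves to a new state. The \emph{Bellaterra automaton} has states $a,b,c$. The states $a$ and $b$ copy the letter they read, and $c$ flips it. Reading the letter $x$ moves the automaton from state $q$ to state $\tau_x(q)$, where
\[
\tau_0=(a\ b\ c)\qquad\text{and}\qquad \tau_1=(a\ c).
\]
Write $q(s)$ for the output on a finite or infinite binary word $s$, starting from state $q$. Thus
\begin{align*}
a(0v)&=0\,b(v), & b(0v)&=0\,c(v), & c(0v)&=1\,a(v),\\
a(1v)&=1\,c(v), & b(1v)&=1\,b(v), & c(1v)&=0\,a(v).
\end{align*}
These six rules are the last column of~\eqref{eq:lifts}, so the edges of $B_n$ are exactly $s\edge{q}q(s)$.

For a finite word $s=x_1\ldots x_n$, let $|s|=n$, and let $\wt(s)$ be the number of ones in $s$. We call $s$ \emph{odd} if $\wt(s)$ is odd. The permutation $\tau_s=\tau_{x_n}\circ\cdots\circ\tau_{x_1}$ records the change of state after reading $s$, so
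\begin{equation}\label{eq:concat}
q(sv)=q(s)\,r(v),\qquad\text{where } r=\tau_s(q).
\end{equation}

\begin{lemma}\label{lemma:basic}
Let $s$ be a finite word and $q$ a state.
\begin{enumerate}
\item[(i)] We have $q(q(s))=s$ and $\tau_{q(s)}(q)=\tau_s(q)$.
\item[(ii)] If $s$ is odd, then $\tau_s$ is a transposition. In particular, $\tau_{ss}$ is the identity.
\item[(iii)] We have $\wt(a(s))+\wt(b(s))+\wt(c(s))=\wt(s)+|s|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only $c$ changes a letter, and $\tau_0(c)=\tau_1(c)$. Hence the automaton, started at $q$, passes through the same states on the input $q(s)$ as on the input $s$. It therefore flips the same positions again.

(ii) Since $\tau_0$ is even and $\tau_1$ is odd, $\tau_s$ is an odd permutation of three elements.

(iii) Run three copies of the automaton on $s$, one from each state. Since $\tau_0$ and $\tau_1$ are permutations, exactly one copy is in state $c$ at any time. So each $0$ in $s$ produces the outputs $0,0,1$ in some order, and each $1$ produces $1,1,0$.
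\end{proof}

By (i), the reverse of an edge of $B_n$ is again an edge, so every path in $B_n$ is obtained by applying a sequence of states. We write $d$ for distance in the Bellaterra graphs and $s^\infty$ for the infinite word $sss\ldots$. A \emph{subword} is a block of consecutive letters.

\begin{lemma}\label{lemma:subword}
Suppose that $y$ is obtained from $1^\infty$ by applying $m$ states in succession. Then every subword $t$ of $y$ satisfies $d(t,1^{|t|})\le m$.
\end{lemma}

\begin{proof}
Fix the positions that $t$ occupies in $y$. By~\eqref{eq:concat}, when a state is applied to an infinite word, the subword in these positions is also acted on by some state. So this subword moves along an edge of $B_{|t|}$. It starts at $1^{|t|}$ and arrives at $t$ after $m$ steps.
\end{proof}

\section{The Bellaterra automaton}\label{section:bellaterra}

Let $q_0,q_1,q_2,\ldots$ be the alternating sequence $a,b,a,b,\ldots$. Define words $s_n$ of length $2^n$ by
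\[
s_0=1,\qquad s_{n+1}=q_n(s_ns_n).
\]

\begin{Example}
The first terms are $s_1=a(11)=10$, then $s_2=b(1010)=1000$, and then $s_3=a(10001000)=11000001$.
\end{Example}

\begin{lemma}\label{lemma:odd}
Every word $s_n$ is odd.
\end{lemma}

\begin{proof}
This holds for $s_0$ and $s_1$. Let $n\ge1$, and suppose that $t=s_{n-1}$ and $s=s_n$ are odd. Put $p=q_{n-1}$ and $q=q_n$, and let $r$ be the third state. Since $s=p(tt)$, parts (i) and (ii) of Lemma~\ref{lemma:basic} give
\[
p(s)=tt\qquad\text{and}\qquad \tau_s(p)=\tau_{tt}(p)=p.
\]
But $\tau_s$ is a transposition, so it exchanges $q$ and $r$. Hence $s_{n+1}=q(ss)=q(s)\,r(s)$, and part~(iii) gives
\[
\wt(s_{n+1})=\wt(s)+|s|-\wt(p(s))=\wt(s)+2^n-2\wt(t).
\]
This number is odd.
\end{proof}

\begin{lemma}\label{lemma:fork}
For every $n\ge1$ there is a word $t$ of length $n-1$ such that
\[
d(t,1^{n-1})\le n,\qquad d(t0,1^n)\le n,\qquad d(t1,1^n)\le n.
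\]
\end{lemma}

\begin{proof}
Each $s_k$ is odd, so $\tau_{s_ks_k}$ is the identity and $q_k(s_k^\infty)=s_{k+1}^\infty$. Thus $y=s_n^\infty$ is obtained from $1^\infty$ by applying $n$ states. By Lemma~\ref{lemma:subword}, it suffices to find a word $t$ of length $n-1$ such that $t0$ and $t1$ both occur in $y$.

The least period of $y$ divides $2^n$. It does not divide $2^{n-1}$, since an odd word cannot consist of two equal halves. So it equals $2^n$, and $y$ has $2^n$ distinct shifts. Two of these shifts agree in their first $n-1$ letters. Find the first position where they differ, and let $t$ be the $n-1$ letters just before it.
\end{proof}

\begin{thm}\label{thm:bellaterra}
Every vertex of $B_n$ is within distance $n(n+1)$ of $1^n$. In particular, $\diam(B_n)\le 2n(n+1)$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $v$ be a vertex of $B_n$, let $v'$ consist of its first $n-1$ letters, and take $t$ from Lemma~\ref{lemma:fork}. By induction,
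\[
d(v',t)\le d(v',1^{n-1})+d(1^{n-1},t)\le (n-1)n+n=n^2.
\]
So some sequence of at most $n^2$ states takes $v'$ to $t$. By~\eqref{eq:concat}, the same sequence takes $v$ to $t0$ or $t1$. Both of these are within distance $n$ of $1^n$.
\end{proof}

\section{The Aleshin automaton}\label{section:aleshin}

Let $\ol s$ denote the word $s$ with every letter flipped. The last two columns of~\eqref{eq:lifts} differ only in the letter placed in front of $w$. By induction on $n$, the edges of $A_n$ are therefore exactly $s\edge{q}\ol{q(s)}$. In other words, the \emph{Aleshin automaton} is the Bellaterra automaton with all outputs flipped. The following corollary completes the proof of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:aleshin}
We have $\diam(A_n)\le 2n(n+1)$.
\end{cor}

\begin{proof}
Since $q(q(s))=s$, the graph $A_n$ has an edge from $q(s)$ to $\ol s$ for every state $q$. So two vertices with a common neighbor $s$ in $B_n$ have the common neighbor $\ol s$ in $A_n$. Hence every walk of even length in $B_n$ yields a walk in $A_n$ with the same length and endpoints.

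By Theorem~\ref{thm:bellaterra}, any vertex is joined to $1^n$ in $B_n$ by a walk of length at most $n(n+1)$. If this length is odd, append the loop $b(1^n)=1^n$. The length is still at most $n(n+1)$, because $n(n+1)$ is even. So every vertex of $A_n$ is within distance $n(n+1)$ of $1^n$.
\end{proof}

\section{Remarks and further work}\label{section:remarks}

\subsection{}\label{remark:credit}
The plan of correcting one letter at a time, at a cost of $O(n)$ steps per letter, is due to Malyshev and Pak~\cite[Theorem~6.4]{MP}. They also use the shifts of a periodic word to bound the size of a ball from below~\cite[Theorem~8.3]{MP}, and Section~\ref{section:aleshin} follows their Corollary~7.1. The relation between the two automata appears earlier in~\cite{VV}. The second paragraph of the proof of Lemma~\ref{lemma:fork} is the classical argument of Morse and Hedlund~\cite{MH}. Period doubling in a different example underlies Wise's anti-torus~\cite{Wise}.

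\subsection{}
The proof in~\cite{MP} gives $\diam(B_n)\le 2n^2$, and a small change recovers this bound. For $n\ge2$, apply the pigeonhole principle in Lemma~\ref{lemma:fork} to the $2^{n-1}$ shifts of $s_{n-1}^\infty$ together with $1^\infty$. The three distances in the lemma are then at most $n-1$. Since $\diam(B_1)=1$, the induction gives $\diam(B_n)\le 2(n^2-n+1)$ for $n\ge1$.

\subsection{}
The proof of Lemma~\ref{lemma:odd} works for any sequence of states with $q_0\ne b$ and $q_{k+1}\ne q_k$, since $c(11)=01$ is odd as well. As $b$ fixes $1^\infty$, it follows that a nonempty product of states with no two adjacent factors equal moves $1^\infty$, unless it is the single factor~$b$. Also $b(00)\ne00$. This reproves the theorem of Muntyan and Savchuk that $a,b,c$ generate the free product $C_2*C_2*C_2$ (see~\cite{Nek}).

\subsection{}
By~\cite{KV2}, both diameters in fact grow linearly in $n$. Our argument loses a factor of $n$ because it pays for each letter separately. It would be interesting to have a combinatorial proof of the linear bound.

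\begin{thebibliography}{KV2}

\bibitem[BL]{BL}
Y.~Bilu and N.~Linial, Lifts, discrepancy and nearly optimal spectral gap, \emph{Combinatorica} \textbf{26} (2006), 495--519.

\bibitem[KV1]{KV1}
O.~Kharlampovich and A.~Vdovina, The Bellaterra graphs are Ramanujan, preprint (2026), \texttt{arXiv:2610.25324}.

\bibitem[KV2]{KV2}
O.~Kharlampovich and A.~Vdovina, Aleshin graphs are expanders, preprint (2026), \texttt{arXiv:2610.30662}.

\bibitem[MP]{MP}
A.~Malyshev and I.~Pak, Lifts, derandomization, and diameters of Schreier graphs of Mealy automata, \texttt{arXiv:1407.4600} (2014).

\bibitem[MH]{MH}
M.~Morse and G.~A.~Hedlund, Symbolic dynamics, \emph{Amer. J. Math.} \textbf{60} (1938), 815--866.

\bibitem[Nek]{Nek}
V.~Nekrashevych, \emph{Self-similar groups}, AMS, Providence, RI, 2005.

\bibitem[VV]{VV}
M.~Vorobets and Y.~Vorobets, On a series of finite automata defining free transformation groups, \emph{Groups Geom. Dyn.} \textbf{4} (2010), 377--405.

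\bibitem[Wi]{Wise}
D.~T.~Wise, Complete square complexes, \emph{Comment. Math. Helv.} \textbf{82} (2007), 683--724.

\end{thebibliography}

\end{document}
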